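\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title[Closedness of $\Ad$-semisimple conjugacy classes]
{An elementary proof that $\Ad$-semisimple conjugacy classes are closed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Semisimple element, closed orbit, central commutator, derivation.}

\subjclass[2020]{22E15; 22E60; 17B05.}

\begin{abstract}
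We give a short proof of two theorems of J.~An. The first says that the
conjugacy class of an $\Ad$-semisimple element of a connected Lie group is
closed and embedded. The second says that the preimage of such a class under
a locally injective homomorphism of connected Lie groups has conjugacy
classes as its components. The same argument covers adjoint orbits. The
theory of real algebraic groups, the Levi decomposition and the faithful
representations used in the original proof are replaced by the analytic
continuation of one linear dependence relation.
\end{abstract}

\maketitle


\section{Introduction}

For algebraic groups, the link between semisimple elements and closed orbits
is classical (see \cite[Proposition 18.2]{Hu}, and
\cite[Proposition 10.1]{BH} for groups of real points).

\begin{fact}\label{F:algebraic}
The conjugacy class of a semisimple element of a linear algebraic group over
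an algebraically closed field is a closed subvariety.
\end{fact}

An \cite{An} found the analogue for an arbitrary connected Lie group, which
need not be algebraic or even linear. Let $G$ be a finite dimensional real
Lie group and $\g$ its Lie algebra. Following \cite{An}, we call $g\in G$ and
its conjugacy class \emph{$\Ad$-semisimple} when $\Ad(g)$ is semisimple, that
is, diagonalizable over $\CC$. Likewise, we call $X\in\g$ and its adjoint
orbit \emph{$\ad$-semisimple} when $\ad(X)$ is semisimple. Our aim is a
simpler proof of the two main theorems of \cite{An}.

\begin{theorem}[An]\label{T:main1}
Suppose that $G$ is connected, that $C\subset G$ is an $\Ad$-semisimple
conjugacy class, and that $O\subset\g$ is an $\ad$-semisimple adjoint orbit.
Then\\
(i) $C$ is a closed embedded submanifold of $G$;\\
(ii) $O$ is a closed embedded submanifold of $\g$.
\end{theorem}

\begin{theorem}[An]\label{T:main2}
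With $G$, $C$ and $O$ as above, let $H$ be a connected Lie group with Lie
algebra $\h$, and let $\alpha:H\rightarrow G$ be a Lie group homomorphism
with discrete kernel. Then\\
(i) the connected components of $\alpha^{-1}(C)$ are conjugacy classes of
$H$;\\
(ii) the connected components of $(d\alpha)^{-1}(O)$ are adjoint orbits of
$H$ in $\h$.
\end{theorem}

Classes of elements of finite order had earlier been shown to be closed by An
and Wang \cite{AW}. For the general statements, the proof in \cite{An} is the
only earlier one we know. (Our references to that paper follow its arXiv
version.)

As An observed, the difficulty lies in the centers $Z(G)$ and $Z(\g)$, which
the adjoint representation does not see. One has to control the sets
$$\Gamma(C)=\{z\in Z(G)\mid gz\in C\},\qquad
\gamma(O)=\{W\in Z(\g)\mid X+W\in O\},$$
where $g\in C$ and $X\in O$ are arbitrary. He proves that $\Gamma(C)$ is
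finite \cite[Theorem 1.5]{An}. His argument treats linear groups and
semisimple groups separately, by means of Zariski closures, the Jordan
decomposition in algebraic groups, and Whitney's theorem on the components of
real varieties. It joins the two cases through the Levi decomposition, the
linearizer of a semisimple group, and a theorem of Harish-Chandra on faithful
representations. The vanishing of $\gamma(O)$ is then deduced from the fact
that the center of a simply connected group contains no circle.

We use none of these results. We go in the opposite direction, from the Lie
algebra to the group, and we bound the orders of the elements of $\Gamma(C)$
instead of their number. For an invertible linear map $\sigma$, let
$\Lambda(\sigma)$ be the subgroup of $\CC^\times$ generated by its
eigenvalues, and let $m(\sigma)$ be the order of the torsion subgroup of
$\Lambda(\sigma)$. This order is finite because $\Lambda(\sigma)$ is a
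finitely generated abelian group.

\begin{theorem}\label{T:main3}
Let $G$, $C$ and $O$ be as in Theorem \ref{T:main1}, and put $m=m(\Ad(g))$,
where $g\in C$. Then\\
(i) $z^{2m}=e$ for every $z\in\Gamma(C)$;\\
(ii) $\gamma(O)=\{0\}$.
\end{theorem}

The statement of item (ii) is An's. Item (i) is an effective form of his
finiteness theorem (see Remark \ref{R:finite}).

The paper is arranged as follows. Section 2 gives a criterion for the
components of an invariant set to be closed embedded orbits. It rests on the
fact that every element near an $\Ad$-semisimple element $x$ can be
conjugated into the centralizer of $x$. This device is taken from
\cite[Section 2]{An}, where the idea is credited to K.-H. Neeb.

Section 3 proves Theorem \ref{T:main3} and contains the new argument. For
item (ii), we show that certain vectors depending on an inner automorphism
$a$ of $\g_\CC$ are linearly dependent for $a$ near the identity, and hence
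for all $a$. For item (i), we write $\Ad(g)^{2m}$ as the exponential of a
semisimple derivation, adjoin this derivation to $\g$, and apply item (ii).
Two classical ideas lie behind these steps: the open cell of the Bruhat
decomposition \cite[Section 14]{Bo}, and passing to a power of an element in
order to take its logarithm (compare the structure of diagonalizable groups
\cite[Section 8]{Bo}, and the results of Goto and Lai described in
\cite{La}). What we need of them is proved directly.

Sections 4 and 5 check the criterion for $C$ and $O$, and then for their
preimages. Throughout, the prerequisites are linear algebra, the inverse
function theorem, the identity theorem for analytic functions, and the basic
correspondence between Lie groups and Lie algebras.


\section{A criterion for components to be conjugacy classes}

Let $G$ be a Lie group, and let $M$ be either $G$ with the conjugation action
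or $\g$ with the adjoint action. We write $h\cdot x$ for both actions. For
$x\in M$, let $M_x$ be the set of elements of $M$ that commute with $x$. It
is a closed subgroup if $M=G$, and it is $\ker(\ad(x))$ if $M=\g$.

Call a $G$-invariant subset $S\subset M$ \emph{locally rigid} if every point
$x$ of its closure has the following two properties.
\begin{itemize}
\item[(R1)] $x$ is $\Ad$-semisimple (if $M=G$) or $\ad$-semisimple (if
$M=\g$).
\item[(R2)] If $x_n\in S\cap M_x$ and $x_n\rightarrow x$, then $x_n=x$ for
all large $n$.
\end{itemize}

\begin{theorem}\label{T:criterion}
If $G$ is connected and $S\subset M$ is locally rigid, then each connected
component of $S$ is a single $G$-orbit and a closed embedded submanifold
of $M$.
\end{theorem}

\begin{proof}
Let $x_n\in S$ converge to $x\in M$, and consider the map
$$\varphi:G\times M_x\rightarrow M,\qquad \varphi(h,y)=h\cdot y.$$
If $M=G$, put $T=1-\Ad(x)$ and identify the tangent space at $x$ with $\g$ by
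right translation. If $M=\g$, put $T=-\ad(x)$. In both cases the differential
of $\varphi$ at $(e,x)$ is
$$\g\times\ker(T)\rightarrow\g,\qquad (U,V)\mapsto TU+V.$$
By (R1), $T$ is semisimple, so $\g=\im(T)\oplus\ker(T)$. Thus $\varphi$ is a
submersion at $(e,x)$, and it has a smooth local section sending $x$ to
$(e,x)$. For large $n$ we may therefore write $x_n=h_n\cdot y_n$, with
$h_n\rightarrow e$ in $G$ and $y_n\rightarrow x$ in $M_x$. Since $S$ is
invariant, $y_n\in S$, and (R2) gives $y_n=x$ for large $n$. We have shown
that
\begin{equation}\label{E:local}
x_n=h_n\cdot x\quad\text{for all large $n$, where }h_n\rightarrow e.
\end{equation}

In particular $x\in S$, so $S$ is closed. Also by \eqref{E:local}, each orbit
in $S$ is open in $S$. Its complement in $S$ is a union of orbits, so it is
closed in $S$, and hence in $M$. Orbits are connected because $G$ is, so they
are the components of $S$.

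Finally, the orbit of $x\in S$ is the image of the injective immersion
$G/Z_G(x)\rightarrow M$, where $Z_G(x)$ is the stabilizer of $x$. The inverse
of this map is continuous at $x$ by \eqref{E:local}, and thus on the whole
orbit by equivariance. So the orbit is embedded.
\end{proof}


\section{The exponent of $\Gamma(C)$}

This section proves Theorem \ref{T:main3}. We start with the Lie algebra,
since the group case will be reduced to it.

\begin{proof}[Proof of Theorem \ref{T:main3}(ii)]
Fix $X\in O$, and order the additive group $\CC=\RR^2$ lexicographically. As
$\ad(X)$ is semisimple,
$$\g_\CC=\n_-\oplus\g_0\oplus\n_+,$$
where the summands are spanned by the eigenvectors of $\ad(X)$ with negative,
zero and positive eigenvalues, respectively. Put $\p=\g_0\oplus\n_+$.
Eigenvalues add under the bracket, and $[\g_0,X]=0$, so
\begin{equation}\label{E:brackets}
[\n_-,\CC X+\n_-]\subset\n_-,\qquad [\p,\CC X+\n_+]\subset\n_+.
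\end{equation}

Let $A$ be the connected Lie subgroup of $GL(\g_\CC)$ with Lie algebra
$\ad(\g_\CC)$, taken with its own Lie group topology. It contains $\Ad(G)$,
because $G$ is connected. Choose bases $P_1,\dots,P_r$ of $\n_+$ and
$Q_1,\dots,Q_s$ of $\n_-$. We claim that
\begin{equation}\label{E:wedge}
(aX-X)\wedge aP_1\wedge\dots\wedge aP_r\wedge Q_1\wedge\dots\wedge Q_s=0
\quad\text{for all }a\in A,
\end{equation}
the exterior product being taken over $\CC$.

Suppose first that $a=uv$, where $u=e^{\ad(U)}$ with $U\in\n_-$, and
$v=e^{\ad(V)}$ with $V\in\p$. Expanding the exponentials and using
\eqref{E:brackets}, we find that $uX-X\in\n_-$, $vX-X\in\n_+$ and
$v\n_+=\n_+$. Hence
$$aX-X=u(vX-X)+(uX-X)\in u\n_++\n_-=a\n_++\n_-,$$
which gives \eqref{E:wedge} for this $a$. Since $\g_\CC=\n_-\oplus\p$, the
map $(U,V)\mapsto uv$ into $A$ is a submersion at $(0,0)$, so its image
contains a neighborhood of the identity. The left side of \eqref{E:wedge} is
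polynomial in the matrix entries of $a$, and so is analytic on the connected
manifold $A$. The claim follows from the identity theorem.

Now let $W\in\gamma(O)$, say $X+W=aX$ with $a\in\Ad(G)$. Since $W$ is
central,
$$a\,\ad(X)\,a^{-1}=\ad(X+W)=\ad(X).$$
So $a$ preserves $\n_+$, and $aP_1,\dots,aP_r,Q_1,\dots,Q_s$ is a basis of
$\n_+\oplus\n_-$. Then \eqref{E:wedge} says that $W\in\n_+\oplus\n_-$. But
$W$ also lies in $\g_0$. Therefore $W=0$.
\end{proof}

To pass to the group we need a logarithm.

\begin{lemma}\label{L:log}
Let $\sigma$ be a semisimple automorphism of $\g$, and put $m=m(\sigma)$.
Then $\sigma^{2m}=e^D$ for a semisimple derivation $D$ of $\g$ which vanishes
on $\ker(1-\sigma)$ and commutes with every linear map that commutes with
$\sigma$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\sigma)$. By the choice of $m$, the group
$\{\lambda^m\mid\lambda\in\Lambda\}$ is free abelian. Choosing logarithms of
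the members of a basis, we obtain a homomorphism
$\ell:\Lambda\rightarrow(\CC,+)$ with $e^{\ell(\lambda)}=\lambda^m$. As
$\sigma$ is real, $\Lambda$ is stable under complex conjugation, and we may
put $\delta(\lambda)=\ell(\lambda)+\overline{\ell(\bar\lambda)}$. Then
$$\delta(\lambda\mu)=\delta(\lambda)+\delta(\mu),\qquad
\delta(\bar\lambda)=\overline{\delta(\lambda)},\qquad
e^{\delta(\lambda)}=\lambda^{2m}.$$
Let $D$ act by the scalar $\delta(\lambda)$ on
$E_\lambda=\ker(\sigma-\lambda)\subset\g_\CC$. Since
$[E_\lambda,E_\mu]\subset E_{\lambda\mu}$ and
$\overline{E_\lambda}=E_{\bar\lambda}$, the three identities show in turn
that $D$ is a derivation, that it preserves $\g$, and that $e^D=\sigma^{2m}$.
The remaining assertions hold because $\delta(1)=0$, and because a map
commuting with $\sigma$ preserves each $E_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}(i)]
Let $z\in\Gamma(C)$, say $hgh^{-1}=gz$, and put $\sigma=\Ad(g)$. Then
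$\Ad(h)$ commutes with $\sigma$, and $hg^{2m}h^{-1}=g^{2m}z^{2m}$. So it is
enough to prove the following: \emph{if $h\in G$ and $\Ad(h)$ commutes with
$\sigma$, then $h$ commutes with $g^{2m}$.} Lifting $g$ and $h$ to the
universal cover changes neither $\sigma$ nor $\Ad(h)$. We may therefore take
$G$ to be simply connected.

Let $D$ be given by Lemma \ref{L:log}. The automorphisms $e^{tD}$ of $\g$
integrate to a smooth action of $\RR$ on $G$ by automorphisms. Form the
connected Lie group $\widehat G=G\rtimes\RR$. Its Lie algebra is
$$\widehat\g=\g\oplus\RR X,\qquad [X,Y]=DY\quad(Y\in\g),$$
and $X$ is $\ad$-semisimple in $\widehat\g$ because $D$ is semisimple.

Put $W=\Ad_{\widehat G}(h)X-X$. Then $W\in\g$, since $G$ acts trivially on
$\widehat\g/\g$. Moreover,
$$\ad(W)|_\g=\Ad(h)D\Ad(h)^{-1}-D=0,$$
because $\Ad(h)$ commutes with $\sigma$ and hence with $D$. Thus
$W\in Z(\g)$. As $G$ is connected, this gives $\sigma W=W$, and so
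$[X,W]=DW=0$. Hence $W$ is central in $\widehat\g$, and item (ii), applied to
$\widehat G$ and the orbit of $X$, shows that $W=0$.

Consequently $h$ commutes with $\exp X$. Conjugation by $\exp X$ and
conjugation by $g^{2m}$ are automorphisms of the connected group $G$ with the
same differential $e^D=\sigma^{2m}$, so they are equal. Therefore $h$
commutes with $g^{2m}$.
\end{proof}

\begin{remark}\label{R:finite}
The finiteness of $\Gamma(C)$ is not used below, but it follows from item (i)
and the standard fact that a connected Lie group has a finitely generated
fundamental group. Let $Z_0$ be the identity component of $Z=Z(G)$. Then
$Z/Z_0$ is the kernel of the covering $G/Z_0\rightarrow G/Z$, so it is a
finitely generated abelian group, while $Z_0$ is the product of a torus and a
vector group. The equation $z^{2m}=e$ has finitely many solutions in each of
these two groups, and hence in $Z$.
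\end{remark}


\section{Proof of Theorem \ref{T:main1}}

We now verify the hypothesis of Theorem \ref{T:criterion} for $C$ and $O$.
Modulo the center, this is a question of linear algebra.

\begin{lemma}\label{L:matrix}
Let $f$ be a nonzero real polynomial whose complex roots are simple, and let
$B_n\rightarrow B$ be a convergent sequence of real square matrices with
$f(B_n)=0$. Then $B$ is semisimple. If every $B_n$ commutes with $B$, then
$B_n=B$ for all large $n$.
\end{lemma}

\begin{proof}
By continuity $f(B)=0$, so $B$ is semisimple, as is each $B_n$. If $B_n$
commutes with $B$, the two are simultaneously diagonalizable over $\CC$. Then
$B_n-B$ is diagonalizable, and its eigenvalues lie in the finite set of
differences of roots of $f$. These eigenvalues tend to $0$, so they all
vanish for large $n$.
\end{proof}

\begin{theorem}\label{T:rigid}
Let $G$, $C$ and $O$ be as in Theorem \ref{T:main1}. Then\\
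(i) $C$ is locally rigid in $G$;\\
(ii) $O$ is locally rigid in $\g$.
\end{theorem}

\begin{proof}
(i) The operators $\Ad(g)$, $g\in C$, share a minimal polynomial, and its
roots are simple. So Lemma \ref{L:matrix} gives (R1).

For (R2), suppose that $x_n\in C$ commute with $x$ and converge to $x$. By
Lemma \ref{L:matrix}, after discarding finitely many terms we have
$\Ad(x_n)=\Ad(x)$ for all $n$. Then $x_1^{-1}x_n\in\ker(\Ad)=Z(G)$, so
$x_1^{-1}x_n\in\Gamma(C)$. Theorem \ref{T:main3}(i) shows that the sequence
$x_n^{2m}$ is constant, and thus equal to its limit $x^{2m}$. Hence
$(x^{-1}x_n)^{2m}=e$. The map $y\mapsto y^{2m}$ is injective near $e$, since
its differential there is multiplication by $2m$. As
$x^{-1}x_n\rightarrow e$, we conclude that $x_n=x$ for large $n$.

(ii) Lemma \ref{L:matrix}, applied to the operators $\ad(Y)$, $Y\in O$, gives
(R1). Suppose that $X_n\in O$ commute with $X$ and converge to $X$. By the
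same lemma we may assume that $\ad(X_n)=\ad(X)$ for all $n$. Then
$X_n-X_1\in\gamma(O)$. By Theorem \ref{T:main3}(ii), the sequence $X_n$ is
constant, and thus equal to $X$.
\end{proof}

The sets $C$ and $O$ are connected, so Theorem \ref{T:main1} follows from
Theorems \ref{T:criterion} and \ref{T:rigid}.\qed


\section{Proof of Theorem \ref{T:main2}}

It remains to see that local rigidity passes to preimages.

\begin{lemma}\label{L:preimage}
Let $\alpha:H\rightarrow G$ be a homomorphism of Lie groups with discrete
kernel.\\
(i) If $S$ is locally rigid in $G$, then $\alpha^{-1}(S)$ is locally rigid in
$H$.\\
(ii) If $S$ is locally rigid in $\g$, then $(d\alpha)^{-1}(S)$ is locally
rigid in $\h$.
\end{lemma}

\begin{proof}
Both preimages are $H$-invariant. Since the kernel is discrete, $d\alpha$ is
injective and $\alpha$ is injective near each point.

(i) Let $x$ lie in the closure of $\alpha^{-1}(S)$. Then $\alpha(x)$ lies in
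the closure of $S$. The map $d\alpha$ identifies $\Ad(x)$ with the
restriction of the semisimple operator $\Ad(\alpha(x))$ to the invariant
subspace $d\alpha(\h)$, which proves (R1). If $x_n\in\alpha^{-1}(S)$ commute
with $x$ and converge to $x$, then $\alpha(x_n)=\alpha(x)$ for large $n$, by
(R2) for $S$. Injectivity near $x$ gives $x_n=x$ for large $n$.

(ii) The same argument applies, with $d\alpha$ in place of $\alpha$ and $\ad$
in place of $\Ad$.
\end{proof}

By Theorem \ref{T:rigid} and Lemma \ref{L:preimage}, the sets
$\alpha^{-1}(C)$ and $(d\alpha)^{-1}(O)$ are locally rigid. Theorem
\ref{T:criterion}, applied to $H$, now gives Theorem \ref{T:main2}.\qed

\begin{remark}
An's theorem on zero sets of polynomials \cite[Theorem 1.4]{An} comes out in
the same way. Let $f$ be as in Lemma \ref{L:matrix}. A semisimple matrix is
$\ad$-semisimple, and $\Ad$-semisimple if it is invertible. So that lemma
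shows that the zero sets of $f$ in $GL_n(\RR)$ and in $\gl_n(\RR)$ are
locally rigid. Let $G$ be connected, and let $\rho:G\rightarrow GL_n(\RR)$ be
a representation with discrete kernel. By Lemma \ref{L:preimage} and Theorem
\ref{T:criterion}, the components of $\{g\in G\mid f(\rho(g))=0\}$ and of
$\{X\in\g\mid f(d\rho(X))=0\}$ are closed embedded $G$-orbits.
\end{remark}


\end{document}
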